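\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=8.85in, textwidth=6.8in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Leg}{\mathrm{Leg}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Rates of convergence for Gaussian hypergeometric functions]{Rates of convergence for the value distribution of Gaussian hypergeometric functions}
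\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian hypergeometric functions, Discrepancy, Traces of Hecke operators, Kloosterman sums}

\begin{abstract}
Ono, Saad, and Saikia proved that the values of Greene's ${}_2F_1$ and ${}_3F_2$ functions over a large field $\F_q$ follow the semicircular and Batman laws. Deligne's bounds show that the error in the distribution function is $O(q^{-1/4})$ uniformly and $O(q^{-1/3})$ in $L^2$. We prove the bound $O(q^{-5/12+\eps})$ in $L^2$ for every $q$ prime to $6$, and uniformly for almost all primes. For a typical prime $p$ we find the true rate: the $L^2$ norm of the error has exact order $\sqrt{(\log p)/p}$. We also show that, for almost all $p$, the asymptotics for the $m$th moments persist in the optimal range $m\leq p^{1/2-\eps}$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Greene \cite{greene} used Jacobi sums to build finite field counterparts of the classical hypergeometric series. These {\it Gaussian hypergeometric functions} count points on many families of varieties, and they appear in formulas for traces of Hecke operators (see, for instance, \cite{fop}). This paper concerns the speed at which their values equidistribute.

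Throughout, $q=p^r$ is a power of a prime $p\geq 5$, and $\phi$ is the quadratic character of $\F_q$. For multiplicative characters $A$ and $B$, extended by zero, put $\binom{A}{B}:=\frac{B(-1)}{q}\sum_{x\in\F_q}A(x)\overline{B}(1-x)$. For $R\in\{2,3\}$ we consider
$$
{}_RF_{R-1}(\lambda)_q:=\frac{q}{q-1}\sum_{\psi}\binom{\phi\psi}{\psi}^R\psi(\lambda)
\qquad\text{and}\qquad
F_R(\lambda):=q^{\frac{R-1}{2}}\cdot{}_RF_{R-1}(\lambda)_q\in[-R,R],
$$
where $\psi$ runs over the characters of $\F_q^\times$. Let $\mu_2$ be the semicircular law $\frac{1}{2\pi}\sqrt{4-t^2}\,dt$. Let $\mu_3$ be the {\it Batman} law, the law of $\pm(t^2-1)$ when $t$ is semicircular and the sign is independent and uniform. These are the trace distributions of $SU(2)$ and $O_3$. Ono, Saad, and Saikia \cite[Theorems 1.1 and 1.3]{oss} proved, for fixed $r$ and $m$ and for $p\to\infty$, that
\begin{equation}\label{OSS}
\frac1q\sum_{\lambda\in\F_q}F_R(\lambda)^m=\int t^m\,d\mu_R+o(1).
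\end{equation}
Equivalently \cite[Corollaries 1.2 and 1.4]{oss}, the error
$$
\Delta_{R,q}(t):=\frac{|\{\lambda\in\F_q\ :\ F_R(\lambda)\leq t\}|}{q}-\mu_R\big((-\infty,t]\big)
$$
tends to zero.

Several authors have given rates of convergence. The bound $\|\Delta_{2,p}\|_\infty\ll p^{-1/4}$ follows from work of Michel \cite{michel} and of Miller and Murty \cite{mm}, and Saad \cite{saad} proved $\|\Delta_{3,p}\|_\infty\ll p^{-1/4}$ with an explicit constant. Murty and Prabhu \cite{mp} obtained the same exponent for the family of all elliptic curves, and they asked for the optimal error term. The norm $\|\Delta_{R,q}\|_1$ is the Wasserstein distance to $\mu_R$. The method of Kowalski and Untrau \cite{ku} bounds it by $O(q^{-1/3})$, and Rahimi \cite{rahimi} treats Wasserstein distances of all orders. These results apply Deligne's bound to one Weyl sum at a time, a procedure which also gives $\|\Delta_{R,q}\|_2\ll q^{-1/3}$. Our first theorem improves this exponent for every field, with no restriction on $r$.

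\begin{theorem}\label{ThmAll}
If $R\in\{2,3\}$ and $\eps>0$, then for every $q$ we have
$$
\|\Delta_{R,q}\|_2\ll_\eps q^{-5/12+\eps}.
$$
\end{theorem}

In particular, the power $t^m$ in (\ref{OSS}) may be replaced by any Lipschitz function.

\begin{corollary}\label{CorLip}
Uniformly over all $1$-Lipschitz functions $h:[-R,R]\to\R$, we have
$$
\frac1q\sum_{\lambda\in\F_q}h(F_R(\lambda))=\int h\,d\mu_R+O_\eps(q^{-5/12+\eps}).
$$
\end{corollary}

For almost all primes the exponent $5/12$ holds in the uniform norm, and the exponent $1/2$ holds at any given point. We write $p\sim P$ for $P<p\leq 2P$, where $P$ is always large.

\begin{theorem}\label{ThmAlmost}
If $R\in\{2,3\}$ and $\eps>0$, then the following are true.

\noindent
(1) We have $\sum_{p\sim P}\|\Delta_{R,p}\|_\infty^2\ll_\eps P^{1/6+\eps}$.

\noindent
(2) Uniformly in $t$, we have $\sum_{p\sim P}|\Delta_{R,p}(t)|^2\ll_\eps P^{\eps}$.
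\end{theorem}

\begin{corollary}\label{CorInt}
Let $0<\delta<1$. For all but $O_\delta(P^{1-\delta})$ primes $p\leq P$, we have
$$
\left|\frac{|\{\lambda\in\F_p\ :\ F_R(\lambda)\in[a,b]\}|}{p}-\mu_R([a,b])\right|\leq p^{-5/12+\delta}
$$
for all intervals $[a,b]$ simultaneously. If $[a,b]$ is given in advance, then the same statement holds with $p^{-1/2+\delta}$ on the right.
\end{corollary}

The values of $F_2$ lie in $q^{-1/2}\Z$, and those of $F_3$ are similarly spaced, so no rate can be better than $q^{-1/2}$. The next theorem shows that the typical rate is slightly worse than this, and determines it up to constants.

\begin{theorem}\label{ThmOrder}
If $R\in\{2,3\}$, then $\sum_{p\sim P}\|\Delta_{R,p}\|_2^2\asymp 1$. Moreover, for each $\delta>0$ there are constants $C_1,C_2>0$ such that, for large $P$, a proportion at least $1-\delta$ of the primes $p\sim P$ satisfy
$$
C_1\sqrt{\frac{\log p}{p}}\leq\|\Delta_{R,p}\|_2\leq C_2\sqrt{\frac{\log p}{p}}.
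$$
\end{theorem}

Finally, we return to the moments (\ref{OSS}), and we let $m$ grow with $p$.

\begin{theorem}\label{ThmMoments}
Let $R\in\{2,3\}$ and $0<\delta<1$. For all but $O_\delta(P^{1-\delta})$ primes $p\leq P$, we have, simultaneously for all $1\leq m\leq p$, that
$$
\frac1p\sum_{\lambda\in\F_p}F_R(\lambda)^m=\int t^m\,d\mu_R+O_\delta\left(R^m m^{-1/2}p^{-1/2+\delta}\right).
$$
\end{theorem}

\begin{remark}
For even $m$ the main term has order $R^mm^{-3/2}$, so this is an asymptotic formula when $m\leq p^{1/2-2\delta}$. The exponent $1/2$ in this range is optimal. Indeed, for almost all $p$ the fractional part of $2\sqrt p$ exceeds $p^{-\delta/2}$. By (\ref{Traces}) below, we then have $R-|F_R(\lambda)|\gg p^{-1/2-\delta/2}$, and the moments with $m\geq p^{1/2+\delta}$ are $o(R^mm^{-3/2})$. For the family of all elliptic curves, equidistribution down to this scale, with a weaker error term, is due to David, Koukoulopoulos, and Smith \cite{dks}.
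\end{remark}

\begin{remark}
All of these results are unconditional. We expect that $\|\Delta_{R,q}\|_\infty\ll q^{-1/2+\eps}$ for every $q$, but we do not prove this.
\end{remark}

The Fourier coefficients of the error are traces of Hecke operators of levels $2$ and $4$. Grove \cite{grove} used this fact to study fixed moments. We need cancellation in these traces when the weight is a power of $q$. To find it, we approximate the constant $1$ by a short piece of the adjoint $L$-series at $s=1$, and we apply Petersson's formula. This idea comes from the work of Iwaniec \cite{iwaniec} and of Luo and Sarnak \cite{ls} on the prime geodesic theorem, and Petrow \cite{petrow} has used Petersson's formula to bound individual traces. Theorem~\ref{ThmAll} is a holomorphic counterpart of the square mean estimate of Balog, Bir\'o, Harcos, and Maga \cite{bbhm}, which refines that of Cherubini and Guerreiro \cite{cg}. Theorem~\ref{ThmAlmost} requires in addition a fourth moment bound for Kloosterman sums, taken jointly over the prime and the endpoint. The logarithm in Theorem~\ref{ThmOrder} arises from the biases of Frobenius traces in residue classes.

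In Section~\ref{SecCurves} we pass from hypergeometric values to traces of Hecke operators, and in Section~\ref{SecForms} we pass from these traces to Kloosterman sums. Section~\ref{SecUpper} contains the upper bounds, and Section~\ref{SecLower} the lower bounds. The results above are deduced in Section~\ref{SecProofs}. We write $e(x):=e^{2\pi ix}$, and $\ell$ always denotes a prime. The value of $\eps>0$ may change from line to line, and implied constants may depend on it.

\section{The functions $F_2$ and $F_3$ and the arithmetic of $Y_1(2)$ and $Y_1(4)$}\label{SecCurves}

\subsection{Two measures}
For an elliptic curve $E/\F_q$, write $a(E):=q+1-|E(\F_q)|=2\sqrt q\cos\theta_E$ with $\theta_E\in[0,\pi]$. Let $E^{\Leg}_\lambda$ be the curve $y^2=x(x-1)(x-\lambda)$, and let $E^{\Cl}_\lambda$ be the curve $y^2=(x-1)(x^2+\lambda)$. Whenever these curves are smooth, we have (see \cite[Theorems 2.1 and 3.1]{oss})
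\begin{equation}\label{Traces}
F_2(\lambda)=-\phi(-1)\frac{a(E_\lambda^{\Leg})}{\sqrt q},\qquad
F_3\left(\frac{\lambda}{\lambda+1}\right)=\phi(\lambda+1)\left(\frac{a(E_\lambda^{\Cl})^2}{q}-1\right).
\end{equation}

For $N\in\{2,4\}$, consider the isomorphism classes of pairs $(E,T)$ over $\F_q$, where $T\in E(\F_q)$ has order $N$. Give each class the weight $1/|\mathrm{Aut}(E,T)|$, and let $M_N$ be the total weight. Let $\nu_N$ be the resulting probability distribution of $\theta_E$, and let $\mu:=\frac2\pi\sin^2\theta\,d\theta$.

\begin{lemma}\label{Measures}
We have $M_2=q-1$ and $M_4=q-2$, and $\nu_4$ is the distribution of the angles of the curves $E_\lambda^{\Leg}$. For bounded $h$, the following hold up to an error $O(\|h\|_\infty/q)$:
\begin{align*}
\frac1q\sum_\lambda h(F_2(\lambda))&=\int h(-2\phi(-1)\cos\theta)\,d\nu_4,\\
\frac1q\sum_\lambda h(F_3(\lambda))&=\frac12\int h(4\cos^2\theta-1)\,d\nu_4+\int h(1-4\cos^2\theta)\,d\left(\nu_2-\tfrac12\nu_4\right).
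\end{align*}
\end{lemma}

\begin{proof}
A pair with $N=2$ has a model $E_{A,B}: y^2=x(x^2+Ax+B)$ with $T=(0,0)$ and $B(A^2-4B)\neq0$. The isomorphisms are the scalings $(A,B)\mapsto(u^2A,u^4B)$ with $u\in\F_q^\times$. Hence $\nu_2$ comes from the uniform measure on these $(q-1)^2$ pairs $(A,B)$, and $M_2=q-1$.

If $N=4$, we move $2T$ to $(0,0)$, and we scale so that the tangent at $T$ is $y=x$. This gives a unique model $E_{1-2b,b^2}$ with $T=(b,b)$ and $b\neq0,\frac14$. Its quotient by $2T$ is $E^{\Leg}_{1-4b}$. Isogenous curves have equal traces, and so we obtain the claims about $\nu_4$ and $F_2$.

The curve $E_{dA,d^2B}$ is the quadratic twist of $E_{A,B}$ by $d$, and twisting preserves $\cos^2\theta_E$ and $\phi(B)$. We have $E_\lambda^{\Cl}\cong E_{2,\lambda+1}$, and each pair with $A\neq0$ is a twist of exactly one pair $(2,\lambda+1)$. Up to mass $O(1/q)$, it follows that $F_3$ is distributed like $\phi(B)(4\cos^2\theta-1)$ for a uniform pair $(A,B)$. Each pair with $\phi(B)=1$ equals $(d(1-2b),d^2b^2)$ for exactly two choices of $(d,b)$. These pairs therefore contribute the measure $\frac{q-2}{2(q-1)}\nu_4$ to the distribution of $\cos^2\theta$, which gives the last formula.
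\end{proof}

Let $D_N(\theta):=(\nu_N-\mu)([0,\theta])$. If we replace $\nu_2$ and $\nu_4$ by $\mu$ in the lemma, then the right-hand sides become $\int h\,d\mu_R$. Up to $O(1/q)$, the error $\Delta_{R,q}(t)$ is thus a bounded combination of $O(1)$ values $D_N(\theta)$ and $D_N(\theta-)$, where $\pm2\cos\theta=t$ or $\pm(4\cos^2\theta-1)=t$. Since $dt/d\theta$ is bounded, we find that
\begin{equation}\label{Transfer}
\|\Delta_{R,q}\|_s\ll q^{-1}+\|D_2\|_s+\|D_4\|_s\qquad(s=2,\infty).
\end{equation}

\subsection{Weyl sums and Hecke operators}
Fix $N\in\{2,4\}$, and let $k\geq3$. The space $S_k(\Gamma_1(N))$ equals $S_k(\Gamma_0(N),\chi)$, where $\chi$ is trivial for even $k$ and $\chi=\chi_{-4}$ for odd $k$. When $N=2$ the spaces of odd weight vanish, and we omit them. Let $\B_k$ be an orthonormal basis of eigenforms for the Hecke operators of odd index $n$, with eigenvalues $\lambda_f(n)n^{(k-1)/2}$. We have $|\B_k|\ll k$ and, by Deligne, $|\lambda_f(n)|\leq\tau(n)$. Define
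$$
t_k(n):=\sum_{f\in\B_k}\lambda_f(n),\qquad u_k(n):=\frac{t_k(n)}{k-1}\ll\tau(n),\qquad v_j(n):=u_{j+2}(n)-u_j(n).
$$
These are understood to vanish when $n\notin\Z$.

Let $U_j(\theta):=\sin((j+1)\theta)/\sin\theta$. Put $W_j:=\int U_j\,d\nu_N$ for $j\geq1$, and $W_0=W_{-1}=0$. We use the trace formula of Eichler, Selberg, Ihara, and Deligne in the following form, in which the error term is the contribution of the cusps.

\begin{theorem}[\cite{deligne}; see also \cite{kp}]\label{TraceFormula}
Uniformly in $j\geq1$ and $q$, we have
$$
W_j=-\frac{\sqrt q}{M_N}\left(t_{j+2}(q)-\chi(p)t_{j+2}(q/p^2)\right)+O(q^{-1}).
$$
\end{theorem}

Let $w_j:=\int2\cos j\theta\,d(\nu_N-\mu)=W_j-W_{j-2}$. Since $\int_0^\pi D_N(\theta)\sin j\theta\,d\theta=w_j/(2j)$, we have
\begin{equation}\label{Parseval}
\|D_N\|_2^2=\frac1{2\pi}\sum_{j\geq1}\frac{w_j^2}{j^2}.
\end{equation}
Now $t_{j+2}-t_j=jv_j+u_{j+2}+u_j$. Theorem~\ref{TraceFormula} therefore gives $w_1,w_2\ll q^{-1/2+\eps}$ and
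\begin{equation}\label{wv}
\frac{w_j}{j}=-\frac{\sqrt q}{M_N}\left(v_j(q)-\chi(p)v_j(q/p^2)\right)+O\left(\frac{q^{-1/2+\eps}}{j}\right)\qquad(j\geq3).
\end{equation}

For pointwise bounds, we use Vaaler's function $\Phi(u):=\pi u(1-u)\cot\pi u+u$. It is continuously differentiable on $[0,1]$, and $\Phi(1)=0$.

\begin{lemma}\label{Vaaler}
Let $J\geq2$ be an integer. For $1\leq j\leq J$, put
$$
\gamma_j^\pm(\theta):=\Phi\left(\frac{j}{J+1}\right)\frac{\sin j\theta}{\pi j}\pm\left(1-\frac{j}{J+1}\right)\frac{\cos j\theta}{J+1}.
$$
Then we have
$$
|D_N(\theta)|+|D_N(\theta-)|\ll\frac{\sin^2\theta}{J}+\frac1{J^2}+\sum_\pm\Big|\sum_{j\leq J}\gamma_j^\pm(\theta)w_j\Big|.
$$
\end{lemma}

\begin{proof}
The Selberg polynomials of the arc $[-\theta,\theta]$ (see \cite{vaaler}) are
$$
T^\pm(\vartheta)=\frac\theta\pi\pm\frac1{J+1}+\sum_{j\leq J}\gamma_j^\pm(\theta)\,2\cos j\vartheta .
$$
They majorize and minorize the indicator of the arc, whether it is open or closed. Hence both values are bounded by $\max_\pm|\int T^\pm d(\nu_N-\mu)|+\int(T^+-T^-)\,d\mu$. The last integral equals $\frac{2}{J+1}\big(1-\frac{J-1}{J+1}\cos2\theta\big)$.
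\end{proof}

\section{Cusp forms and weighted sums of Kloosterman sums}\label{SecForms}

\subsection{Some standard facts}
For $f=\sum a_f(n)e(nz)\in\B_k$, let $\rho_f(n):=\Gamma(k)^{1/2}(4\pi n)^{(1-k)/2}a_f(n)$. Petersson's formula \cite[Proposition 14.5]{ik} states that
\begin{equation}\label{Petersson}
\frac1{k-1}\sum_{f\in\B_k}\overline{\rho_f(a)}\rho_f(b)=\delta_{a=b}+2\pi i^{-k}\sum_{N\mid c}\frac{S_\chi(a,b;c)}{c}J_{k-1}\left(\frac{4\pi\sqrt{ab}}{c}\right),
\end{equation}
where $S_\chi(a,b;c):=\sum_{u\in(\Z/c)^\times}\chi(u)e((a\bar u+bu)/c)$. Since $\chi_{-4}(u)$ is a combination of $e(\pm u/4)$, Weil's bound gives, for both characters,
\begin{equation}\label{Weil}
S_\chi(a,b;c)\ll\tau(c)(a,c)^{1/2}c^{1/2}.
\end{equation}
We also need the spectral large sieve \cite[Theorem 2]{di}, \cite[Proposition 4.7]{drappeau}. We apply it to the newforms of levels $1$, $2$, and $4$, for which $|\rho_f(1)|\gg k^{-\eps}$. Each system of eigenvalues occurs at most three times in $\B_k$, and so
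\begin{equation}\label{LS}
\sum_{k\leq K}\sum_{f\in\B_k}\Big|\sum_{\substack{n\leq M\\ n\text{ odd}}}a_n\lambda_f(n)\Big|^2\ll(KM)^\eps(K^2+M)\sum|a_n|^2.
\end{equation}
By duality, we obtain
\begin{equation}\label{DualLS}
\sum_{p\sim P}\Big|\sum_{k\leq K}\sum_{f\in\B_k}\alpha_f\lambda_f(p)\Big|^2\ll(KP)^\eps(K^2+P)\sum|\alpha_f|^2.
\end{equation}

The Bessel functions satisfy $J_{j+1}(y)+J_{j-1}(y)=(2j/y)J_j(y)$ and
\begin{equation}\label{Jacobi}
e^{-iy\cos\vartheta}=\sum_{j\in\Z}i^{-j}J_j(y)e^{ij\vartheta},\qquad
2\sin\vartheta\, e^{-iy\cos\vartheta}=\sum_{j\in\Z}i^{-j}(J_{j+1}+J_{j-1})(y)e^{ij\vartheta}.
\end{equation}
Finally, if the real numbers $y_c$ are $\delta$-separated, then the Montgomery--Vaughan inequality gives
\begin{equation}\label{MV}
\int_{-2}^2\Big|\sum_ca_ce^{iy_ct}\Big|^2dt\ll(1+\delta^{-1})\sum_c|a_c|^2.
\end{equation}

\subsection{Removing the harmonic weights}
We write each positive integer $m$ as $m=gh$, where $g=g(m)$ is a power of $2$ and $h$ is odd. Fix a smooth function $V$ with $V=1$ on $[0,\frac12]$ and $V=0$ on $[1,\infty)$. For $H\geq1$, put
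$$
b_f(m):=\chi(h)|\rho_f(g)|^2\lambda_f(h^2)\qquad\text{and}\qquad r_f:=1-\frac{N}{16}\sum_m\frac{b_f(m)}{m}V\left(\frac mH\right).
$$
The next lemma is a form of the mean Lindel\"of bound of Luo and Sarnak \cite{ls}.

\begin{lemma}\label{Remainder}
For all $K,H\geq1$, we have $\sum_{k\leq K}\sum_{f\in\B_k}|r_f|^2\ll K^{2+\eps}/H$.
\end{lemma}

\begin{proof}
Let $Z_f(s):=\sum b_f(m)m^{-s}$, and let a superscript $(2)$ indicate that the Euler factor at $2$ is removed. For odd $h$ we have $\rho_f(gh)=\rho_f(g)\lambda_f(h)$ and $\overline{\lambda_f(h)}=\chi(h)\lambda_f(h)$. The Hecke relations then give
$$
\zeta^{(2)}(s)Z_f(s)=\sum_n\frac{|\rho_f(n)|^2}{n^s}\qquad\text{and}\qquad
Z_f(s)=\frac{L^{(2)}(s,\Ad f)}{\zeta^{(2)}(2s)}\sum_g\frac{|\rho_f(g)|^2}{g^s}.
$$
By Rankin--Selberg theory, the first series has residue $12/[\SL_2(\Z):\Gamma_0(N)]=8/N$ at $s=1$. Hence $Z_f(1)=16/N$. Since $L(1,\Ad f)\gg k^{-\eps}$ by \cite{hl}, the second identity shows that $\rho_f(1),\rho_f(2),\rho_f(4)\ll k^\eps$. Now $f$ is a combination of $f_0(z)$, $f_0(2z)$, and $f_0(4z)$ for a newform $f_0$, and these three values determine the combination through a triangular system. Deligne's bound for $f_0$ thus gives $\rho_f(g)\ll k^\eps\tau(g)$ for all $g$.

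The function $L(s,\Ad f)$ is entire. Let $\widetilde V$ be the Mellin transform of $V$, which has residue $1$ at $0$ and decays rapidly on vertical lines. Mellin inversion and a contour shift give
\begin{equation}\label{rBound}
r_f\ll\frac{k^\eps}{H^{1/2}}\int_\R|L(\tfrac12+it,\Ad f)|\,|\widetilde V(-\tfrac12+it)|\log(2+|t|)\,dt.
\end{equation}
Let $T:=2+|t|$. The gamma factor of $L(s,\Ad f)$ is $\Gamma_\R(s+1)\Gamma_{\mathbb C}(s+k-1)$ and its conductor is bounded, so its analytic conductor at $\frac12+it$ is $O(K^2T^3)$. Put $M:=(KT^2)^{1+\eps}$. The approximate functional equation \cite[Theorem 5.3]{ik}, with its weights written as Mellin integrals, gives
$$
|L(\tfrac12+it,\Ad f)|^2\ll1+(KT)^\eps\int_\R\Big|\sum_{n\leq M}\frac{\lambda_{\Ad f}(n)}{n^{1/2+\eps+it+iu}}\Big|^2e^{-|u|}\,du.
$$
For odd $n$ we have $\lambda_{\Ad f}(n)=\sum_{d^2h=n}\chi(h)\lambda_f(h^2)$, and $\lambda_{\Ad f}(g)\ll g^\eps$. We take the sums over $g$ and $d$ outside by Minkowski's inequality. For each parity of $k$, we then apply (\ref{LS}) to a sequence supported on the squares $h^2\leq M^2$. The result is $\sum_{k\leq K}\sum_f|L(\frac12+it,\Ad f)|^2\ll K^{2+\eps}T^5$, and the lemma follows from (\ref{rBound}).
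\end{proof}

\subsection{A formula for the traces}
For $m=gh$ and $N\mid c$, define
$$
A_{m,c}(n):=\chi(h)V\left(\frac mH\right)\frac{S_\chi(gh^2,gn;c)}{mc},\qquad
e_k(n):=\frac1{k-1}\sum_{f\in\B_k}\lambda_f(n)r_f.
$$
We set $A_{m,c}(n):=0$ if $N\nmid c$. Note that $A_{m,c}(n)$ depends on the weight only through its parity.

\begin{proposition}\label{Key}
If $n$ is odd, $Y\geq\sqrt n$, $H\geq 1$, and $j\geq K\geq3$, then
$$
v_j(n)=-\frac{\pi N}{8}\,i^{-j}\sum_{m\leq H}\ \sum_{c\leq100mY/K}A_{m,c}(n)(J_{j+1}+J_{j-1})\left(\frac{4\pi m\sqrt n}{c}\right)+e_{j+2}(n)-e_j(n)+O(2^{-K}HY).
$$
\end{proposition}

\begin{proof}
We have $\lambda_f(n)b_f(m)=\chi(h)\overline{\rho_f(gh^2)}\rho_f(gn)$. Multiply the definition of $r_f$ by $\lambda_f(n)/(k-1)$, sum over $f\in\B_k$, and apply (\ref{Petersson}). This gives a formula for $u_k(n)$. Its diagonal term depends only on the parity of $k$, and so it cancels in $u_{j+2}-u_j$.

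It remains to truncate the sum over $c$. Let $C_m:=100mY/K$. For $c>C_m$ and $l\geq K-1$, the bound $|J_l(y)|\leq(ey/2l)^l$ gives $J_l(4\pi m\sqrt n/c)\ll2^{-K}(C_m/c)^2$. Since $A_{m,c}\ll1/m$, these terms contribute $O(2^{-K}HY)$.
\end{proof}

In each application $K$ exceeds a fixed power of $HY$, so the last error term is negligible.

\section{Bounds for sums of traces of Hecke operators}\label{SecUpper}

\subsection{The sums required for Theorem~\ref{ThmAll}}

\begin{proposition}\label{PropAll}
If $n\leq q$ is odd and $3\leq K\leq q$, then $\sum_{K\leq j<2K}|v_j(n)|^2\ll q^{1/6+\eps}$.
\end{proposition}

\begin{proof}
For $K\leq q^{1/6}$ this follows from Deligne's bound. Otherwise, we apply Proposition~\ref{Key} with $H=Kq^{-1/6}$ and $Y=\sqrt n$. By Cauchy's inequality and Lemma~\ref{Remainder}, the terms $e_k(n)$ contribute
$$
\ll\frac{q^\eps}{K}\sum_{k\leq2K+2}\sum_{f\in\B_k}|r_f|^2\ll\frac{q^\eps K}{H}=q^{1/6+\eps}.
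$$

In the main term, fix the parity of $j$, the integer $m$, and a dyadic range $C\leq c<2C$. Put $a_c:=mA_{m,c}(n)$ and $y_c:=4\pi m\sqrt n/c$. Because of the factor $1/m$ that we have removed, recombining these pieces by Minkowski's inequality costs only a power of $\log q$. By (\ref{Weil}), we have $\sum_c|a_c|^2\ll q^\eps$. The truncation gives $C\leq100q^{1/3}$ and $y_c\gg K$, so the $y_c$ are separated by $\gg K/C$. Using Parseval's identity for (\ref{Jacobi}), the substitution $t=-\cos\vartheta$, and (\ref{MV}), we obtain
$$
\sum_{j\in\Z}\Big|\sum_ca_c(J_{j+1}+J_{j-1})(y_c)\Big|^2\ll\int_{-1}^1\Big|\sum_ca_ce^{iy_ct}\Big|^2dt\ll q^\eps\left(1+\frac CK\right)\ll q^{1/6+\eps}.\qedhere
$$
\end{proof}

\subsection{The sums required for Theorem~\ref{ThmAlmost}}
From now on, let $X:=\sqrt P$. We begin with the fourth moment bound.

\begin{lemma}\label{Fourth}
Let $1\leq M\leq X$ and $1\leq C\ll X^{2/3}$, and let $g$ be a power of $2$. Suppose that
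$$
G(x,n)=\sum_{C\leq c<2C}G_c(x,n),\qquad G_c(x,n)=\sum_{M\leq gh<2M}\beta_{h,c}\,S_\chi(gh^2,gn;c)\,e\left(\frac{ghx}{c}\right),
$$
where $c$ runs over multiples of $N$, and $\beta_{h,c}\ll(MC)^{-1}$. Then we have
$$
\sum_{P<n\leq2P}\ \sup_{|x|\leq3X}|G(x,n)|^4\ll P^{1+\eps}X^{2/3}\left(1+\frac MC\right).
$$
\end{lemma}

\begin{proof}
We have $(gh^2,c)\leq g(h,c)^2$ and $\sum_{h\leq L}(h,c)\leq L\tau(c)$. Therefore, (\ref{Weil}) gives
\begin{equation}\label{GcSup}
G_c(x,n)\ll P^\eps C^{-1/2}.
\end{equation}
This proves the lemma when $C\leq X^{1/3}$, and so we suppose that $C>X^{1/3}$.

Fix a Schwartz function $\Psi\geq0$ with $\Psi\geq1$ on $[-3,3]$, whose Fourier transform is supported in $[-1,1]$. We claim that
\begin{equation}\label{Claim}
I:=\sum_{n\in\Z}\Psi\left(\frac nP\right)\int_\R\Psi\left(\frac xX\right)|G(x,n)|^4\,\frac{dx}{X}\ll P^{1+\eps}\left(\frac1M+\frac1C\right)+P^\eps\frac{C^3}{M}\left(1+\frac{C^2}{X}\right).
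\end{equation}
To see that this suffices, we use $\sup|G|^4\ll X^{-1}\int|G|^4+\int|G|^3|\partial_xG|$ on $[-3X,3X]$. The function $(C/M)\partial_xG$ has the same shape as $G$. Hence the sum in the lemma is at most $O(XM/C)$ times the right side of (\ref{Claim}), which is
$$
\ll P^{1+\eps}\frac XC\left(1+\frac MC\right)+P^\eps(XC^2+C^4)\ll P^{1+\eps}X^{2/3}\left(1+\frac MC\right).
$$

To prove (\ref{Claim}), we expand the fourth power and open the Kloosterman sums. Each term is a coefficient of size $O((MC)^{-4})$ times $e(\alpha n+\gamma x)$, where
$$
\alpha=\frac{gu_1}{c_1}+\frac{gu_2}{c_2}-\frac{gu_3}{c_3}-\frac{gu_4}{c_4},\qquad
\gamma=\frac{m_1}{c_1}+\frac{m_2}{c_2}-\frac{m_3}{c_3}-\frac{m_4}{c_4},
$$
with $u_i\in(\Z/c_i)^\times$ and $m_i=gh_i$. By Poisson summation in $n$, only terms with $\|\alpha\|\leq1/P$ and $|\gamma|\leq1/X$ survive. Here $\|\alpha\|$ is the distance from $\alpha$ to $\Z$.

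\smallskip
\noindent
{\it The terms with $\alpha\in\Z$.} These contribute $O(P\sup_x\E|G(x,\cdot)|^4)$, where $\E$ is the mean over a period in $n$. The map $u\mapsto gu\bmod c$ is at most $g$-to-one. Applying orthogonality first in $n$ and then in $\bar u$, we find that
$$
\E|G_c|^2\ll\frac{gC}{(MC)^2}\,\big|\{(h,h')\ :\ c\mid g(h^2-h'^2)\}\big|\ll\frac{P^\eps}{C}\left(\frac1M+\frac1C\right).
$$
Indeed, there are $O(M/g)$ pairs with $h=h'$. For the other pairs, $g(h^2-h'^2)$ is one of $O(M^2/(gC))$ nonzero multiples of $c$, each of which arises $O(P^\eps)$ times. With (\ref{GcSup}), this gives $\E|G_c|^4\ll P^\eps C^{-2}(1/M+1/C)$.

If an odd prime divides exactly one of the $c_i$, then $\alpha\notin\Z$. Thus $\E[G_{c_1}G_{c_2}\overline{G_{c_3}G_{c_4}}]$ vanishes unless the odd part of $c_1c_2c_3c_4$ is squarefull. There are $O(C^{2+\eps})$ such quadruples, and H\"older's inequality gives the first term of (\ref{Claim}).

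\smallskip
\noindent
{\it The terms with $0<\|\alpha\|\leq1/P$.} For fixed $c_i$, the map $(u_i)\mapsto\alpha$ extends to a homomorphism from $\prod\Z/c_i$ onto a finite subgroup of $\R/\Z$. A proportion at most $2/P$ of this subgroup satisfies $0<\|\alpha\|\leq1/P$, so there are $O(C^4/P)$ choices of $(u_i)$. These terms therefore contribute $O(M^{-4}\mathcal N)$, where $\mathcal N$ counts the $(m_i,c_i)$ with $|\gamma|\leq1/X$.

Let $\mathcal N_0$ count the solutions of $|m/c-m'/c'|\leq1/X$. Given $m$ and $c'$, the integer $m'c$ lies in an interval of length $O(C^2/X)$, and so $\mathcal N_0\ll P^\eps MC(1+C^2/X)$. Dividing $\R$ into intervals of length $1/X$ and applying Cauchy's inequality, we see that $|m_1/c_1-m_3/c_3-\xi|\leq1/X$ has $O(\mathcal N_0)$ solutions for every $\xi$. Hence $\mathcal N\ll(MC)^2\mathcal N_0$, which gives the second term of (\ref{Claim}).
\end{proof}

\begin{proposition}\label{PropSup}
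If $3\leq K\leq X$, then we have
$$
\sum_{p\sim P}\ \max_{K\leq K'<2K}\ \sup_{\theta\in\R}\Big|\sum_{K\leq j\leq K'}v_j(p)e^{ij\theta}\Big|^2\ll P^{7/6+\eps}.
$$
\end{proposition}

\begin{proof}
By (\ref{DualLS}), we have $\sum_p|u_k(p)|^2\ll P^{1+\eps}/k$ for $k\ll X$. Cauchy's inequality in $j$ then bounds the left side by $O(KP^{1+\eps})$. This suffices when $K\leq X^{1/3}$.

For $K>X^{1/3}$, we apply Proposition~\ref{Key} with $H=KX^{-1/3}$ and $Y=2X$. By Cauchy's inequality in $j$, (\ref{DualLS}), and Lemma~\ref{Remainder}, the terms $e_k(p)$ contribute
$$
\ll K\cdot\frac{P^{1+\eps}}{K^2}\sum_{k\leq2K+2}\sum_{f\in\B_k}|r_f|^2\ll P^{1+\eps}\frac KH=P^{7/6+\eps}.
$$

We split the main term into $O(\log^3P)$ blocks by fixing the parity of $j$, the power $g=g(m)$, and dyadic ranges $M\leq m<2M$ and $C\leq c<2C$. In a nonempty block, we have $C\ll X^{2/3}$ and $\sigma:=KC/(MX)\ll1$. For $y=4\pi m\sqrt p/c$, we write
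$$
(J_{j+1}+J_{j-1})(y)=\frac{\sigma X}{2\pi\sqrt p}\cdot\frac{cM}{Cm}\cdot\frac jK\,J_j(y).
$$
By (\ref{Jacobi}), we also have
$$
\sum_j\frac jK\,i^{-j}J_j(y)e^{ij\theta}=\frac1{2\pi}\int_0^{2\pi}e\left(-\frac{2m\sqrt p\cos\vartheta}{c}\right)\sum_j\frac jK\,e^{ij(\theta-\vartheta)}\,d\vartheta,
$$
where $j$ runs over the integers of the given parity in $[K,K']$. By partial summation, the last sum has $L^1$ norm $O(\log K)$. The block is therefore
$$
\ll\sigma\log P\cdot\sup_{|x|\leq3X}|G(x,p)|,
$$
where $G$ is as in Lemma~\ref{Fourth}, with coefficients independent of $p$, $\theta$, and $K'$. We have $\sigma^4(1+M/C)\ll1+K/X\ll1$. By Cauchy's inequality in $p$ and Lemma~\ref{Fourth}, the block contributes $\ll P^{1/2+\eps}(PX^{2/3})^{1/2}=P^{7/6+\eps}$.
\end{proof}

\subsection{The sums required for Theorem~\ref{ThmOrder}}
Here we cannot afford to lose a factor $P^\eps$. Let $\eta:=1/100$. For small weights, we follow the approach to the large sieve of Duke and Kowalski \cite{dk}, with sieve weights inserted as in \cite{btz}. The point is that the convolution of two forms of the same weight $k$ has analytic conductor only $O(k^2)$.

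\begin{proposition}\label{PropSmall}
If $3\leq k\leq2P^{1/2-\eta}$, then $\sum_{p\sim P}|t_k(p)|^2\ll kP/\log P$.
\end{proposition}

\begin{proof}
For $f,f'\in\B_k$, consider the Rankin--Selberg series
$$
L_{f,f'}(s):=\zeta^{(2)}(2s)\sum_{n\text{ odd}}\frac{\lambda_f(n)\overline{\lambda_{f'}(n)}}{n^s}=\sum_{n\text{ odd}}\frac{\lambda_{f,f'}(n)}{n^s}=\prod_{\ell>2}L_\ell(s).
$$
The sum $\Lambda(n):=\sum_{f,f'}\lambda_{f,f'}(n)=\sum_{d^2\mid n}|t_k(n/d^2)|^2$ is nonnegative, and $\Lambda(p)=|t_k(p)|^2$.

Once its factor at $2$ is restored, $L_{f,f'}$ satisfies a functional equation with bounded conductor and gamma factor $\Gamma_{\mathbb C}(s)\Gamma_{\mathbb C}(s+k-1)$ (see \cite[Section 5.11]{ik}). It is entire unless $f$ and $f'$ come from the same newform, which happens for $O(k)$ pairs. In that case it has only a simple pole at $s=1$. Let $\kappa_{f,f'}$ be the residue there.

Fix a smooth $\Psi\geq0$, supported in $[\frac12,3]$, with $\Psi\geq1$ on $[1,2]$. Let $d\leq P^{\eta/4}$ be odd and squarefree. Restricting the series to multiples of $d$ multiplies it by $\prod_{\ell\mid d}(1-L_\ell(s)^{-1})$. We apply Mellin inversion and move the contour to $\mathrm{Re}(s)=-A$. This gives
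\begin{equation}\label{TypeI}
\sum_{d\mid n}\lambda_{f,f'}(n)\Psi\left(\frac nP\right)=\kappa_{f,f'}P\int\Psi\cdot\prod_{\ell\mid d}\left(1-L_\ell(1)^{-1}\right)+O_A\left(kd\left(\frac{k^2d^4}{P}\right)^A\right).
\end{equation}
Since $k^2d^4/P\ll P^{-\eta}$, the error is $O(P^{-10})$ for large $A$.

For a pair with a pole, we have $1\leq L_\ell(1)\leq(1-1/\ell)^{-4}$. The densities in (\ref{TypeI}) thus satisfy a sieve condition of dimension $4$, uniformly in $f$. Let $z:=P^{\eta/200}$. We sift the sequence $\Lambda(n)\Psi(n/P)$ by the odd primes below $z$, using the upper bound weights of level $P^{\eta/4}$ from the fundamental lemma \cite[Lemma 6.3]{ik}. These weights do not depend on the densities, and so
$$
\sum_{p\sim P}|t_k(p)|^2\ll1+P\sum_{f,f'}\kappa_{f,f'}\prod_{2<\ell<z}L_\ell(1)^{-1}.
$$
For a pair with a pole, $\lambda_{f,f'}$ is multiplicative and $0\leq\lambda_{f,f'}\leq\tau_4$. By (\ref{TypeI}) with $d=1$ and \cite[Theorem 01]{ht}, we have
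$$
\kappa_{f,f'}P\ll\sum_{n\leq3P}\lambda_{f,f'}(n)\ll\frac{P}{\log P}\prod_{2<\ell\leq3P}L_\ell(1).
$$
Since $\prod_{z\leq\ell\leq3P}L_\ell(1)\ll1$, each of these $O(k)$ pairs contributes $O(P/\log P)$.
\end{proof}

\begin{proposition}\label{PropMiddle}
We have $\sum_{p\sim P}\sum_{P^{1/2-\eta}\leq j\leq P^{1/2+\eta}}|v_j(p)|^2\ll P$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{Key} with $K=P^{1/2-\eta}$, $H=P^{3\eta}$, and $Y=2X$, so that $c\ll P^{4\eta}$. By (\ref{DualLS}) and Lemma~\ref{Remainder}, the terms $e_k(p)$ contribute $O(P^{1+2\eta+\eps}/H)$, which is $O(P)$.

In the main term, fix the parity of $j$, which determines $A_{m,c}$, and then extend the sum to all $j\in\Z$. By (\ref{Jacobi}), we have $\sum_jJ_j(y)J_j(y')=J_0(y-y')$. The contribution of a prime $p$ is therefore
$$
\ll\sum_{m,c,m',c'}A_{m,c}(p)\overline{A_{m',c'}(p)}\,J_0\left(4\pi\sqrt p\left(\frac mc-\frac{m'}{c'}\right)\right).
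$$
We have $A_{m,c}\ll1/m$ and $J_0(y)\ll|y|^{-1/2}$, so the terms with $m/c\neq m'/c'$ total $O(P^{12\eta-1/4+\eps})$, which is $O(1)$. The other terms give $\sum_{(m,c)=1}|\sum_dA_{dm,dc}(p)|^2$.

By orthogonality, we have $\sum_{n\bmod c}|S_\chi(gh^2,gn;c)|^2\leq gc\varphi(c)$. The Brun--Titchmarsh inequality then shows that
$$
\sum_{p\sim P}|A_{m,c}(p)|^2\ll\frac{P}{\log P}\cdot\frac{g(m)}{m^2c}.
$$
The series $\sum_dg(d)^{1/2}d^{-3/2}$ and $\sum_mg(m)m^{-2}$ converge. By Minkowski's inequality in $d$, the total is $\ll(P/\log P)\sum_{c\leq P}1/c\ll P$.
\end{proof}

\section{Some lower bounds}\label{SecLower}

The traces $a(E_\lambda^{\Leg})$ are not evenly distributed modulo $c$. Each modulus $c$ therefore forces the error to oscillate with frequency $\sqrt p/c$, and these oscillations are almost orthogonal. Let $S(a,b;c)$ be the usual Kloosterman sum, and put
$$
\mathcal Q(p):=\sum_{\substack{c\leq P^{1/10}\\ c\text{ odd and squarefree}}}\frac{S(1,p;c)^2}{c^2}.
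$$

\begin{lemma}\label{Oscillation}
If $p\sim P$ and $R\in\{2,3\}$, then $\mathcal Q(p)\ll1+p\,\|\Delta_{R,p}\|_2^2$.
\end{lemma}

\begin{proof}
Fix a smooth even function $\Psi$, compactly supported in $\sqrt2<|t|<2$, with $\int\Psi\,d\mu_2=1$. For $c$ as above, we claim that
\begin{equation}\label{Bias}
\int\Psi(2\cos\theta)\,e\left(\frac{2\sqrt p\cos\theta}{c}\right)d\nu_4=\frac{S(1,p;c)}{\prod_{\ell\mid c}(\ell^2-1)}+O\left(\frac{c^2}{\sqrt p}\right).
\end{equation}
The Legendre family over $\mathbb P^1\setminus\{0,1,\infty\}$ is tame, and its geometric monodromy group is $\SL_2$. By Igusa \cite{igusa}, its geometric monodromy modulo $c$ is $\SL_2(\Z/c)$. The Frobenius element at $\lambda$ in $\GL_2(\Z/c)$ has trace $a(E_\lambda^{\Leg})$ and determinant $p$.

Write $\Psi(2\cos\theta)=\sum_j\Psi_jU_j(\theta)$, where $\Psi_0=1$ and the $\Psi_j$ decay rapidly. On $\GL_2(\Z/c)$, write $e(\operatorname{tr}\gamma/c)=\sum_\varrho\alpha_\varrho\operatorname{tr}\varrho(\gamma)$ with $\varrho$ irreducible. By Cauchy's inequality, we have $\sum|\alpha_\varrho|\dim\varrho\leq c^2$. Suppose that $j\geq1$ or that $\varrho$ is nontrivial on $\SL_2(\Z/c)$. Then the sheaf $\mathrm{Sym}^j\otimes\varrho$ has no geometric coinvariants, and by tameness its $H^1_c$ has dimension $(j+1)\dim\varrho$. By Deligne \cite{weil2}, the corresponding sum over $\lambda$ is at most $(j+1)\sqrt p\dim\varrho$ in absolute value. These terms give the error in (\ref{Bias}).

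The remaining terms give the mean of $e(\operatorname{tr}\gamma/c)$ over the matrices of determinant $p$. Modulo a prime $\ell$, there are $\ell(\ell^2-1)$ such matrices, and $\ell-1+\ell\,\delta_{ad=p}$ of them have diagonal $(a,d)$. Hence the mean of $e(u\operatorname{tr}\gamma/\ell)$ is $S(u,up;\ell)/(\ell^2-1)$ when $\ell\nmid u$. The Chinese remainder theorem now gives (\ref{Bias}).

For $\sqrt2<t<2$, let $\Delta^*(t):=(\nu_4-\mu)(\{|2\cos\theta|>t\})$. By Lemma~\ref{Measures}, for almost all such $t$ we have
$$
\Delta^*(t)=\Delta_{2,p}(-t)-\Delta_{2,p}(t)+O(1/p)=-2\Delta_{3,p}(t^2-1)+O(1/p).
$$
Thus $\|\Delta^*\|_2\ll\|\Delta_{R,p}\|_2+1/p$ for both values of $R$.

Let $y_c:=2\pi\sqrt p/c$ and $\psi_c(t):=\Psi(t)\cos y_ct$. We have $\int\psi_c\,d\mu_2\ll c/\sqrt p$ and $\int\psi_c(2\cos\theta)\,d(\nu_4-\mu)=\int_{\sqrt2}^2\psi_c'\Delta^*dt$. Taking real parts in (\ref{Bias}), we obtain
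$$
\frac{|S(1,p;c)|}{c}\ll\sqrt p\,\Big|\int_{\sqrt2}^2\Delta^*\Psi\sin y_ct\,dt\Big|+c\,\Big|\int_{\sqrt2}^2\Delta^*\Psi'\cos y_ct\,dt\Big|+\frac{c^3}{\sqrt p}.
$$
The $y_c$ are $1$-separated. We square this inequality, sum over $c\leq P^{1/10}$, and apply the dual form of (\ref{MV}). The result is $\mathcal Q(p)\ll p\|\Delta^*\|_2^2+1$.
\end{proof}

\begin{lemma}\label{QLarge}
For each $\delta>0$ and all large $P$, we have $\mathcal Q(p)\gg_\delta\log P$ for a proportion at least $1-\delta$ of the primes $p\sim P$.
\end{lemma}

\begin{proof}
Fix $L\geq4$. Let $\mathcal C$ be the set of squarefree $c\leq P^{1/10}$ whose prime factors all exceed $L$. Put $Q_c(n):=S(1,n;c)^2/c^2$ and $Q:=\sum_{c\in\mathcal C}Q_c$, so that $\mathcal Q(p)\geq Q(p)$. Let $\E$ denote the mean over reduced residue classes $n$.

By twisted multiplicativity, $cQ_c(n)$ is a product over $\ell\mid c$ of independent factors $S(1,u_\ell n;\ell)^2/\ell$, where each $u_\ell$ is a unit. Each factor lies in $[0,4]$, and its mean is $1-1/(\ell^2-\ell)\geq\frac45$. It follows that $\E Q_c$ is multiplicative with $1/c\ll\E Q_c\leq1/c$, and that
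$$
\E[Q_cQ_{c'}]\leq5^{\omega((c,c'))}\,\E Q_c\,\E Q_{c'}.
$$
Since $5^{\omega(n)}=\sum_{d\mid n}4^{\omega(d)}$ for squarefree $n$, we obtain $\E Q\gg_L\log P$ and
$$
\E Q^2\leq\sum_{d\in\mathcal C}\frac{4^{\omega(d)}}{d^2}(\E Q)^2=(1+O(1/L))(\E Q)^2.
$$

The product $Q_cQ_{c'}$ is nonnegative and has period $s=[c,c']\leq P^{1/5}$. Its sum over the reduced classes modulo $s$ is at most $5^{\omega((c,c'))}/(c,c')\leq1$, and each $s$ arises from at most $3^{\omega(s)}$ pairs. The Bombieri--Vinogradov theorem, with the weight $3^{\omega(s)}$, therefore shows that the means of $Q(p)$ and $Q(p)^2$ over $p\sim P$ are $\E Q+o(1)$ and $\E Q^2+o(1)$. By Chebyshev's inequality, we have $Q(p)\geq\frac12\E Q$ outside a proportion $O(1/L)+o(1)$ of the primes. We now choose $L$ large in terms of $\delta$.
\end{proof}

\section{Proofs of the theorems and corollaries}\label{SecProofs}

By (\ref{Transfer}) and the discussion before it, it suffices to prove the upper bounds for $D_N$, where $N\in\{2,4\}$.

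\begin{proof}[Proof of Theorem~\ref{ThmAll}]
Since $|w_j|\leq4$, the terms $j>q$ in (\ref{Parseval}) contribute $O(1/q)$. We divide the other terms into dyadic ranges. By (\ref{wv}) and Proposition~\ref{PropAll}, applied with $n=q$ and $n=q/p^2$, they contribute $O(q^{-5/6+\eps})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorLip}]
The error equals $-\int_{-R}^Rh'(t)\Delta_{R,q}(t)\,dt$, which is $O(\|\Delta_{R,q}\|_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmAlmost}]
We apply Lemma~\ref{Vaaler} with $J=\lfloor X\rfloor$.

\smallskip
\noindent
(1) The sequence $j\gamma_j^\pm(\theta)$ is a combination of $e^{ij\theta}$ and $e^{-ij\theta}$, with coefficients that are bounded and have bounded variation in $j$. We insert (\ref{wv}), divide the range of $j$ dyadically, and sum by parts. Proposition~\ref{PropSup} then gives
$$
\sum_{p\sim P}\|D_N\|_\infty^2\ll P^\eps+P^{-1}\cdot P^{7/6+\eps}\ll P^{1/6+\eps}.
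$$

\smallskip
\noindent
(2) Put $\gamma_j^\pm:=0$ for $j>J$. Then $\sum_j\gamma_j^\pm w_j=\sum_{j\leq J}(\gamma_j^\pm-\gamma_{j+2}^\pm)W_j$. The inequalities $|e^{ij\theta}-e^{i(j+2)\theta}|\leq2\sin\theta$ and $|\sin j\theta|\leq j\sin\theta$ show that
$$
\gamma_j^\pm(\theta)-\gamma_{j+2}^\pm(\theta)\ll\frac{\sin\theta+J^{-1}}{j}.
$$
We have $\sum_{j\leq J}|\B_{j+2}|/j^2\ll\log P$. By Theorem~\ref{TraceFormula} and (\ref{DualLS}), it follows that
\begin{equation}\label{Pointwise}
\sum_{p\sim P}\left(|D_N(\theta)|^2+|D_N(\theta-)|^2\right)\ll P^\eps\left(\sin\theta+P^{-1/2}\right)^2,
\end{equation}
uniformly in $\theta$. For a given $t$, the angles that occur in $\Delta_{R,p}(t)$ lie in a set of size $O(1)$ that is independent of $p$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorInt}]
The error is $\Delta_{R,p}(b)-\Delta_{R,p}(a-)$. Theorem~\ref{ThmAlmost}~(2) is uniform in $t$, so it also applies to one-sided limits. Both claims follow from Chebyshev's inequality on dyadic ranges of $p$.
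\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmOrder}]
We sum (\ref{Parseval}) over $p\sim P$. By Theorem~\ref{TraceFormula} and Proposition~\ref{PropSmall}, the terms $j<P^{1/2-\eta}$ contribute
$$
\ll\frac1P+\frac1P\sum_{j\leq P}\frac1{j^2}\cdot\frac{jP}{\log P}\ll1.
$$
By (\ref{wv}) and Proposition~\ref{PropMiddle}, the terms $P^{1/2-\eta}\leq j\leq P^{1/2+\eta}$ also contribute $O(1)$.

For larger $j$ we use Deuring's theorem (see \cite{schoof}). The number of isomorphism classes of curves over $\F_p$ with a given trace is a Kronecker class number, and so it is $O(p^{1/2+\eps})$. Hence each atom of $\nu_N$ has mass $O(P^{-1/2+\eps})$. The atoms are at least $1/(2\sqrt p)$ apart. For $K\geq X$, the classical large sieve inequality then gives $\sum_{K\leq j<2K}w_j^2\ll KP^{-1/2+\eps}$. The terms $j>P^{1/2+\eta}$ thus contribute $O(P^{-1-\eta+\eps})$ for each $p$.

This proves that $\sum_{p\sim P}\|\Delta_{R,p}\|_2^2\ll1$, and Markov's inequality supplies $C_2$. Lemmas~\ref{Oscillation} and \ref{QLarge} supply $C_1$. Taking $\delta=\frac12$ gives the lower bound for the sum.
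\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMoments}]
It suffices to consider $p\sim P$. Let $s(\theta):=\sin\theta+P^{-1/2}$. By (\ref{Pointwise}), we have $\sum_{p\sim P}\int_0^\pi|D_N|^2s^{-3}d\theta\ll P^\eps$. For all but $O(P^{1-\delta})$ primes, it follows that
$$
\int_0^\pi|D_N(\theta)|^2s(\theta)^{-3}\,d\theta\leq P^{-1+2\delta}\qquad(N=2,4).
$$
Fix such a prime, and apply Lemma~\ref{Measures} with $h(t)=t^m$. The derivatives of $(2\cos\theta)^m$ and $(4\cos^2\theta-1)^m$ are $O(R^mm\sin\theta\,e^{-m\sin^2\theta/2})$, with $R=2$ and $R=3$ respectively. We integrate by parts and apply Cauchy's inequality. The error in the $m$th moment is then
$$
\ll\frac{R^m}{p}+R^mP^{-1/2+\delta}\left(m^2\int_0^\pi s(\theta)^5e^{-m\sin^2\theta}\,d\theta\right)^{1/2}.
$$
For $m\leq p$ the last integral is $O(m^{-3})$, which completes the proof.
\end{proof}

\end{document}
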